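# A short proof of Kallel's bound on the cohomological dimension of configuration spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kallel bounded the cohomological dimension of the space of k unordered points in a manifold in terms of the connectivity of the manifold. His proof rests on a theorem of Nakaoka about symmetric products. We give a direct one-page proof from textbook properties of compactly supported cohomology. It uses no symmetric products, cell decompositions or spectral sequences, and it allows more general coefficients.

## 1. The theorem and its history

For a space X, let F(X,k) ⊂ Xᵏ be the space of k-tuples of distinct points, and let B(X,k) = F(X,k)/𝔖ₖ. Manifolds are topological, and ±ℤ denotes the orientation local system. We prove the main theorem of [K].

**Theorem** (Kallel [K, Theorem 1.1]). *Let M be a compact connected manifold of dimension d ≥ 1. Let U ⊂ M be closed, with U ∩ ∂M = ∅ and M − U connected. Let k ≥ 2 and r ≥ 0.*

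1. *If U ∪ ∂M ≠ ∅ and M/(U ∪ ∂M) is r-connected, then*
$$H^j(B(M-U,k);\pm\mathbb Z)=0\quad\text{for } j>(d-1)k-r.$$
2. *If U ∪ ∂M = ∅ and M is r-connected, then*
$$H^j(B(M,k);\pm\mathbb Z)=0\quad\text{for } j>(d-1)k-r+1.$$

*If M is orientable and d is even, ±ℤ may be replaced by ℤ.*

### Previous work

Kallel identifies these groups, by duality, with relative homology groups of truncated symmetric products. He then quotes Nakaoka [N, Proposition 4.3]: if Y is r-connected, the quotient of the smash power Y^{∧k} by its fat diagonal and by 𝔖ₖ is homologically (r+k−1)-connected. That result carries the whole estimate. As [K] notes, it is stated for r ≥ 1, and the case r = 0 requires inspecting its proof.

There are three neighbouring approaches.

* **Cells.** Tuffley [T] proposed lexicographic (Fox–Neuwirth) cells as a route to the related connectivity bound for finite subset spaces; see [MS] for a proof of that bound. Such cells are used in [LS] for ordered configurations in a complex with one vertex. To obtain the Theorem this way, one needs a CW model with trivial r-skeleton, homotopy invariance of the compactified configuration space, and the cell decomposition itself.
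* **Fibrations.** The preprint [H] obtains the same numerical bound for ordered configurations of highly connected manifolds, working through the punctured Fadell–Neuwirth fibres. It also passes to a quotient with local coefficients.
* **Cochain models.** Petersen [P] describes the compactly supported cohomology of F(X,k) by a spectral sequence built from the partition lattice, generalizing work of Arabia [A].

### What is new

The contribution is the proof in §2. It replaces both the truncated products and Nakaoka's theorem by a short induction on the number of points. It treats r = 0, d = 1 and non-orientable manifolds without special arguments, and it gives two additions.

* The bounds hold with coefficients ±ℤ ⊗ Λ for every **𝔖ₖ-lattice** Λ, meaning a finitely generated free abelian group with an 𝔖ₖ-action.
* In particular, for orientable M they hold with constant coefficients ℤ when d is odd as well.

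The tools are classical. The exact sequence for adding a point appears, for example, in [A]. Step 3 is the lowest-degree case of the Cartan–Leray spectral sequence, proved directly by dimension shifting. I claim no priority for these individual steps. I know [N] only through [K], and [H] only in excerpts.

The proof in [K, §3.1] takes U ⊂ M to be a closed cofibration, and §2 is a complete proof in that setting. The statement in [K] says only that U is closed. To cover that wording too, the appendix checks the starting point of our induction for arbitrarily wild U. It does not involve configuration spaces, and it is not needed for any case treated by the original proof.

## 2. The proof

The idea is that each additional point raises by one the degree in which compactly supported cohomology can begin, and that forgetting the order of the points does not lower it.

Spaces in this section are locally compact Hausdorff. We write H_c^* for sheaf cohomology with compact supports, with coefficients ℤ unless indicated. We use its long exact sequences, the Künneth formula and Poincaré duality [B, Chapters II and V].

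Write **c(X) ≥ m** to mean that

$$H^i_c(X)=0\ \text{ for } i<m,\qquad\text{and } H^m_c(X)\text{ is free abelian (possibly zero).}$$

This condition implies c(X) ≥ m−1.

**Lemma.** *Let A be closed in X.*

(a) *If c(X) ≥ a and c(Y) ≥ b, then c(X × Y) ≥ a+b.*

(b) *If c(X) ≥ m and c(A) ≥ m−1, then c(X − A) ≥ m.*

(c) *If c(X − A) ≥ m and c(A) ≥ m, then c(X) ≥ m.*

*Proof.* (a) By the Künneth formula, H_c^n(X × Y) is built from the groups H_c^p(X) ⊗ H_c^q(Y) with p+q = n and Tor(H_c^p(X), H_c^q(Y)) with p+q = n+1. A nonzero Tor term requires p > a and q > b. So for n ≤ a+b the only possible term is the free group H_c^a(X) ⊗ H_c^b(Y), in degree a+b.

Parts (b) and (c) follow from the exact sequence

$$H^{i-1}_c(X)\to H^{i-1}_c(A)\to H^i_c(X-A)\to H^i_c(X)\to H^i_c(A).$$

For i < m, the group in question lies between two zeros. For i = m, it is an extension of a subgroup of a free abelian group by a free abelian group, so it is free. ∎

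### Step 0. One point

Put C = U ∪ ∂M in case 1. In case 2 put C = {p}, for any p ∈ M. Let N = M − C. In both cases N is a manifold without boundary and M/C is r-connected. Then

$$c(N)\ge r+1. \tag{0}$$

Indeed, when U ⊂ M is a cofibration, H_c^*(N) is the reduced singular cohomology of M/C, a space with finitely generated homology. By the Hurewicz and universal coefficient theorems, this cohomology vanishes in degrees ≤ r. In degree r+1 it is the free group Hom(H_{r+1}(M/C), ℤ). (For wild U, see the appendix.)

### Step 1. Adding points

Write Fₖ = F(N,k). We show that

$$c(F_k)\ge r+k\qquad\text{for all }k\ge1. \tag{1}$$

The case k = 1 is (0). For the inductive step, observe that

$$F_{k+1}=(F_k\times N)-A,\qquad A=\{(x_1,\dots,x_k,y): y=x_i\text{ for some }i\}.$$

Since the xᵢ are distinct, A is a disjoint union of k closed copies of Fₖ. Hence c(A) ≥ r+k. Since c(N) ≥ 1, part (a) gives c(Fₖ × N) ≥ r+k+1. Part (b) now gives c(Fₖ₊₁) ≥ r+k+1.

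### Step 2. Filling the puncture in case 2

The tuples in F(M,k) that contain p form k disjoint closed copies of Fₖ₋₁, and their complement is Fₖ. Since k ≥ 2, (1) and part (c) give

$$c(F(M,k))\ge r+k-1. \tag{2}$$

### Step 3. Forgetting the order

In case 1, put F = Fₖ and m = r+k. In case 2, put F = F(M,k) and m = r+k−1. Thus c(F) ≥ m. Let π: F → B = F/𝔖ₖ be the covering map. Each 𝔖ₖ-lattice Λ defines a local system on B. We claim that

$$H^i_c(B;\Lambda)\ \text{ is zero for } i<m\text{ and free for }i=m. \tag{3}$$

Embed Λ in the coinduced module Map(𝔖ₖ, Λ) by λ ↦ (g ↦ gλ). Evaluation at the identity splits this map additively, so its cokernel Λ′ is again a lattice.

The coinduced local system is π_*ℤⁿ, where n is the rank of Λ. As π is a finite covering, H_c^i(B; π_*ℤⁿ) = H_c^i(F)ⁿ. So there is an exact sequence

$$H^{i-1}_c(B;\Lambda')\to H^i_c(B;\Lambda)\to H^i_c(F)^n .$$

Induct on i = 0, …, m, for all lattices at once. The left group is zero, trivially for i = 0 and by the inductive hypothesis afterwards. So the middle group embeds in the right one, which is zero for i < m and free for i = m. This proves (3).

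### Step 4. Duality

The space B is a dk-manifold without boundary. For the dual lattice Λ* = Hom(Λ, ℤ), Poincaré duality gives

$$H_j(B;\pm\mathbb Z\otimes\Lambda^*)\cong H_c^{dk-j}(B;\Lambda^*).$$

By (3), this group is zero for j > dk−m and free for j = dk−m. The chain complex computing it consists of free abelian groups, and its ℤ-dual computes H^*(B; ±ℤ ⊗ Λ). The universal coefficient theorem therefore gives

$$H^j(B;\pm\mathbb Z\otimes\Lambda)=0\qquad\text{for } j>dk-m .$$

Here dk−m equals (d−1)k−r in case 1 and (d−1)k−r+1 in case 2.

In case 2, B = B(M,k). In case 1, B is the interior of the manifold B(M−U,k), so its inclusion is a homotopy equivalence that respects ±ℤ. Taking Λ = ℤ proves both bounds.

Finally, suppose M is orientable. A permutation σ multiplies the product orientation of Mᵏ by (sign σ)ᵈ, so ±ℤ is the local system of the lattice signᵈ. Taking Λ = signᵈ gives the bounds with constant coefficients ℤ, for either parity of d. ∎

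## Appendix. Wild closed sets

We prove (0) in case 1 without assuming that U ⊂ M is a cofibration. The issue is that H_c^*(N) is the reduced *Čech* cohomology of X = M/C, whereas the hypothesis concerns homotopy groups.

Local connectivity of such quotients was studied by Dydak [D] and Shrikhande [Sh]. Part A below adapts the familiar argument that a tower of countable groups with trivial lim¹ is Mittag-Leffler [G].

The space X = N ∪ {∞} is the one-point compactification of the connected manifold N. It is compact and metrizable. It is also locally path-connected, being a quotient of M. Fix a basis V₁ ⊃ V₂ ⊃ ⋯ of path-connected open neighbourhoods of ∞, and use ∞ as base point. We shall prove:

> (∗) For 1 ≤ i ≤ r and every m, there is n ≥ m such that πᵢ(Vₙ) → πᵢ(Vₘ) is trivial.

We use repeatedly that second countable manifolds have countable fundamental groups and countable homology groups.

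**(∗) implies (0).** By (∗), X is locally r-connected, so its sheaves of local singular cohomology vanish in degrees 1, …, r. The comparison map from Čech to singular cohomology is therefore injective in degrees ≤ r+1 (see [B, III.1]).

It follows that H_c^i(N) = 0 for i ≤ r. It also follows that H_c^{r+1}(N) embeds in Hom(H_{r+1}(X), ℤ), and hence in a product of copies of ℤ. The group H_c^{r+1}(N) is countable by Poincaré duality, and every countable subgroup of such a product is free [F, §19]. This gives (0).

It remains to prove (∗), so assume r ≥ 1.

**A. A countability principle.** Based i-spheres f₁, f₂, … that converge uniformly to ∞ have a continuous infinite concatenation f₁f₂⋯. Let 𝒮 be a class of based i-spheres in X, closed under reversal. Suppose that for each n:

* every finite or such infinite concatenation of members of 𝒮 lying in Vₙ is homotopic in Vₙ to a member of 𝒮;
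* the members of 𝒮 lying in Vₙ represent a countable subgroup of πᵢ(Vₙ).

*Then for each m there is n such that every member of 𝒮 in Vₙ is null-homotopic in Vₘ.*

To prove this, for n ≥ m let G(m,n) ⊂ πᵢ(Vₘ) be the subgroup represented by members of 𝒮 in Vₙ. For fixed m these subgroups decrease with n.

Suppose they do not stabilize. Choose n₁ < n₂ < ⋯ and fⱼ ∈ 𝒮 in V_{n_j} with [fⱼ] ∉ G(m,nⱼ₊₁). For each infinite J ⊂ ℕ, concatenate the fⱼ with j ∈ J in increasing order. Different sets J give different elements of G(m,m). Indeed, if two gave the same element and first differed at j, cancellation would give [fⱼ] ∈ G(m,nⱼ₊₁). This contradicts countability.

So we can choose m = m₀ < m₁ < ⋯ with G(mⱼ,mⱼ₊₁) = G(mⱼ,mⱼ₊₂) for all j. Every member of 𝒮 in V_{m_{j+1}} is then homotopic, within V_{m_j}, to a member in V_{m_{j+2}}. Start with a member in V_{m_1} and perform these homotopies in succession. They converge uniformly to ∞, so they form a null-homotopy in Vₘ.

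**B. Pushing a path off ∞.** *A path γ in Vₘ that meets ∞ exactly once, at an interior time, is homotopic in Vₘ, relative to its ends, to a path missing ∞.*

Close γ to a loop by a path in N. Since X is simply connected, the loop extends to a map h: D → X of a disc. Let q be the unique point of ∂D sent to ∞, and let Ω be the component of h⁻¹(N) containing ∂D − {q}. Redefine h to be ∞ outside Ω. It remains continuous, because it already sends the frontier of Ω to ∞.

The union of h⁻¹(X − Vₘ) and the closing arc in ∂D is now a compact subset of the connected surface Ω. Choose a compact connected subsurface P ⊂ Ω that is a neighbourhood of this set and meets ∂D in a single arc.

The outer boundary circle of P consists of that arc and an arc α. The arc α cuts off from D a disc D′ that contains q and meets P only in α. Thus h(D′) ⊂ Vₘ and h(α) ⊂ N. Pushing γ across D′ proves the claim.

**C. Proof of (∗) for i = 1.** Let 𝒮 consist of the *excursions*, the loops that meet ∞ only at their two ends. We check the hypotheses of A.

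A concatenation of excursions in Vₙ meets ∞ at isolated interior times t₁ < t₂ < ⋯. Apply B on disjoint intervals around these times, choosing the j-th interval so small that its image lies in Vₙ₊ⱼ. The resulting homotopies shrink to ∞. Together they deform the concatenation to an excursion.

For countability, fix a path ρ in Vₙ from a point of N to ∞ that meets ∞ only at its end. If f is an excursion in Vₙ, then B deforms ρfρ⁻¹ into the manifold Vₙ − {∞}. So excursions represent only countably many classes.

By A, sufficiently small excursions have arbitrarily small null-homotopies. Now let f be any based loop in a sufficiently small Vₙ. It restricts to an excursion on the closure of each component of f⁻¹(N). By uniform continuity, all but finitely many of these excursions lie in any given neighbourhood of ∞. We can therefore choose null-homotopies of them in Vₘ with the same property. These fit together to contract f in Vₘ.

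**D. Proof of (∗) for 2 ≤ i ≤ r.** Put V = Vₘ. By C, there is W = Vₙ ⊂ V with π₁(W) → π₁(V) trivial. So V is semilocally simply connected. Being also locally path-connected and second countable, it has a universal cover Ṽ with countably many sheets.

The Mayer–Vietoris sequence of X = W ∪ N shows that Hⱼ(W) is countable for j ≤ r. Cover Ṽ by the preimages of W and of V − {∞}. The first is a countable disjoint union of copies of W. The second, and the intersection of the two, are second countable manifolds. By Mayer–Vietoris again, Hⱼ(Ṽ) is countable for j ≤ r.

The Hurewicz theorem modulo the Serre class of countable abelian groups [Sp, §9.6] now shows that πᵢ(V) = πᵢ(Ṽ) is countable for 2 ≤ i ≤ r. Apply A with 𝒮 the class of all based i-spheres. This proves (∗). ∎

## References

[A] A. Arabia, *Espaces de configuration généralisés. Espaces topologiques i-acycliques. Suites spectrales basiques*, preprint (2016).

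[B] G. E. Bredon, *Sheaf Theory*, 2nd ed., Graduate Texts in Mathematics 170, Springer, 1997.

[D] J. Dydak, *Local n-connectivity of quotient spaces and one-point compactifications*, in Shape Theory and Geometric Topology, Lecture Notes in Mathematics 870, Springer, 1981.

[F] L. Fuchs, *Infinite Abelian Groups*, Vol. I, Academic Press, 1970.

[G] B. Gray, *Spaces of the same n-type, for all n*, Topology 5 (1966), 241–243.

[H] *Homotopy invariance of configuration spaces I: Highly connected manifolds*, arXiv:2612.11876 (2026).

[K] S. Kallel, *Symmetric products, duality and homological dimension of configuration spaces*, Geom. Topol. Monogr. 13 (2008), 499–527; arXiv:0904.1024.

[LS] E. Looijenga and A. Stavrou, *The configuration functor of a punctured space*, arXiv:2507.14366.

[MS] J. Mostovoy and R. Sadykov, *On the connectivity of finite subset spaces*, arXiv:1203.5180.

[N] M. Nakaoka, *Cohomology of symmetric products*, J. Inst. Polytech. Osaka City Univ. Ser. A 8 (1957), 121–145.

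[P] D. Petersen, *Cohomology of generalized configuration spaces*, arXiv:1807.07293.

[Sh] N. Shrikhande, *Homotopy properties of decomposition spaces*, Fund. Math. 116 (1983).

[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, 1966.

[T] C. Tuffley, *Connectivity of finite subset spaces of cell complexes*, arXiv:math/0304086.
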